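\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
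\newtheorem*{conjecture}{Conjecture}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Grothendieck--Serre over singular rings]{The Grothendieck--Serre conjecture on principal bundles over singular rings universally homeomorphic to regular ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Reductive group schemes; Principal bundles; Frobenius; Torsion primes}

\begin{abstract}
Let $R$ be a semi-local domain of characteristic $p$ that has the same perfection as a regular ring, for instance a local ring of an integral hypersurface $z^p=f(x_1,\dots,x_n)$. Let $\bG$ be a reductive group scheme over $R$. We show that generically trivial principal $\bG$-bundles over $R$ are trivial, provided that $p$ is not a torsion prime of $\bG$. For each Dynkin diagram the list of excluded primes is optimal, even for normal local rings. For each split group we determine exactly which primes must be excluded. No prime is excluded if the seminormalization of $R$ is regular.
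\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a semi-local domain with fraction field $K$, and let $\bG$ be a reductive $R$-group scheme. A principal $\bG$-bundle over $R$ is \emph{generically trivial} if it has a $K$-point. The following statement goes back to Grothendieck and Serre.

\begin{conjecture}
If $R$ is regular, then every generically trivial principal $\bG$-bundle over $R$ is trivial.
\end{conjecture}

Panin \cite{Pa} proved this for rings containing a finite field. Some hypothesis on the singularities of $R$ is needed, as the Brauer groups of normal surface singularities already show. We prove that, unless the characteristic is a torsion prime of $\bG$, regularity is needed only \emph{up to universal homeomorphism}. This extends Panin's theorem to all purely inseparable covers and all purely inseparable quotients of regular schemes, in any dimension. We also show that the extension is false at the torsion primes.

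The regular case is an input to our proof. The main new step concerns arbitrary semi-local rings of characteristic $p$: away from the torsion primes, a bundle over such a ring is isomorphic to its pull-back under a power of Frobenius. Hence Frobenius cannot trivialize a non-trivial bundle.

\subsection{History of the topic}
We recall the results closest to ours.

\smallskip $\bullet$ Tori were treated by Colliot-Th\'el\`ene and Sansuc \cite{CTS}, and semi-local Dedekind rings by Nisnevich \cite{Ni} and Guo \cite{Gu1}. Groups defined over an infinite ground field were treated by Colliot-Th\'el\`ene and Ojanguren \cite{CTO} and by Raghunathan \cite{Ra}.

\smallskip $\bullet$ For regular semi-local domains containing a field, the conjecture is a theorem of Fedorov and Panin \cite{FP} (infinite fields) and of Panin \cite{Pa} (finite fields).

\smallskip $\bullet$ After work of \v Cesnavi\v cius \cite{Ce} and of \v Cesnavi\v cius and Fedorov \cite{CF}, Liu \cite{Li} settled the case of Noetherian semi-local rings that are flat and geometrically regular over a Dedekind ring. For ramified regular rings, see Guo \cite{Gu2} (quasi-split groups in dimension two) and Tursunbaev \cite{Tu} (special orthogonal groups, with $2$ invertible).

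\smallskip $\bullet$ For constant groups, Bouthier, \v Cesnavi\v cius and Scavia \cite{BCS} removed reductivity, and Guo and Liu \cite{GL} allowed smooth algebras over Pr\"ufer rings.

\smallskip
In all these results the ring is regular or essentially smooth over a Pr\"ufer ring.

We borrow several ideas. The reduction of bundles over semi-local rings to a finite subgroup of the normalizer of a maximal torus is due to Chernousov, Gille and Reichstein \cite{CGR}. We need in addition that the subgroup can be taken \emph{\'etale}, even when $p$ divides the order of the Weyl group. Gluing bundles on $\P^1$ along a finite \'etale subscheme by unipotent elements comes from \cite{FP}, and the way we embed this subscheme over finite residue fields comes from \cite{Pa}. Our list of torsion primes is essentially that of \cite{Se}. For Picard and Brauer groups, invariance under Frobenius up to $p$-power torsion is classical. We make no claim of novelty for Theorem~\ref{th:descent}(b) below when the ring is a field.

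\section{Main results}

By a $\bG$-bundle we mean a right principal $\bG$-bundle, and $H^1$ is \'etale cohomology. Reductive group schemes have connected fibres. Semi-local rings need not be Noetherian.

An extension of rings $R\subset R'$ is \emph{subintegral} if it is integral and induces a bijection of spectra and isomorphisms of all residue fields. For an $\F_p$-algebra $R$, let $F\colon R\to R$ be the Frobenius and let $R_\perf=\varinjlim_F R$. We call a semi-local domain $R\supset\F_p$ \emph{radicially regular} if $R_\perf\cong A_\perf$ for some regular semi-local domain $A\supset\F_p$.

A reductive group scheme $\bG$ over a connected ring $R$ is \emph{isotrivial} if its radical $\Rad\bG$ is split by a finite \'etale cover. An automorphism of a root datum is determined by its effect on the roots and on the radical. So in this case every maximal torus of $\bG$ is split by a finite \'etale cover, and the fundamental group of $R$ acts on the based root datum of $\bG$ through a finite group $\Gamma$. Over the rings in Theorem~\ref{th:main}, isotriviality is automatic (Proposition~\ref{pr:regular}).

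\begin{definition}\label{def:torsion}
A prime $p$ is a \emph{torsion prime} of an isotrivial reductive group scheme $\bG$ if at least one of the following holds.

(i) It is listed below for some component of the Dynkin diagram:
\[
\begin{array}{c|c|c|c}
A_n & B_n,\ C_n,\ D_n,\ G_2 & F_4,\ E_6,\ E_7 & E_8\\ \hline
p\mid n+1 & 2 & 2,\ 3 & 2,\ 3,\ 5
\end{array}
\]

(ii) Some element of $\Gamma$ preserves a component of the Dynkin diagram and induces on it an automorphism of order $p$.

(iii) The cocharacter module $X_*(\Rad\bG)\otimes\Z_{(p)}$ is not a direct summand of a permutation $\Z_{(p)}[\Gamma]$-module.
\end{definition}

Conditions (ii) and (iii) can hold only if $p$ divides $|\Gamma|$. Condition (ii) adds to (i) only the prime $2$ for outer forms of $A_{2m}$ and the prime $3$ for trialitarian forms of $D_4$.

\begin{theorem}\label{th:main}
Let $R$ be a semi-local domain with fraction field $K$, and let $\bG$ be a reductive $R$-group scheme. Assume one of the following.

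{\rm(a)} $R$ has a regular subintegral extension $R'$ that contains a field, or is flat and geometrically regular over a Dedekind ring.

{\rm(b)} $R$ contains $\F_p$ and is radicially regular, and $p$ is not a torsion prime of $\bG$.

\noindent Then every generically trivial $\bG$-bundle over $R$ is trivial.
\end{theorem}

The theorems of \cite{FP,Pa,Li} are the case $R'=R$ of (a). Here are some radicially regular rings built from a regular semi-local domain $A\supset\F_p$:
\begin{itemize}
\item any domain $A[z_1,\dots,z_r]/(z_i^{q}-f_i)$, with $f_i\in A$ and $q$ a power of $p$;
\item any ring between $A^q$ and $A$, such as the constants of a set of derivations or the invariants of an infinitesimal group scheme;
\item $(A\otimes_kk')_{\mathrm{red}}$, for a subfield $k\subset A$ and a purely inseparable extension $k'/k$.
\end{itemize}
The last example includes the local rings of the reduced geometric generic fibre of any morphism of smooth varieties. Radicially regular rings need not be normal or Cohen--Macaulay.

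\begin{corollary*}
In the situation of Theorem~\ref{th:main}, the map $H^1(R,\bG)\to H^1(K,\bG)$ is injective.
\end{corollary*}
\begin{proof}
For two $\bG$-bundles, $\Iso(\cE_1,\cE_2)$ is a bundle under $\Aut(\cE_1)$. This is an inner form of $\bG$, so it has the same radical and the same torsion primes. Theorem~\ref{th:main} applies to it.
\end{proof}

We derive Theorem~\ref{th:main} from the next result, which involves no regularity.

\begin{theorem}\label{th:descent}
Let $R$ be a connected semi-local ring and $\bG$ an isotrivial reductive $R$-group scheme.

{\rm(a)} For every subintegral extension $R\subset R'$, the map $H^1(R,\bG)\to H^1(R',\bG)$ is injective.

{\rm(b)} If $R$ contains $\F_p$ and $p$ is not a torsion prime of $\bG$, then the map $H^1(R,\bG)\to H^1(R_\perf,\bG)$ is injective.
\end{theorem}

Can the hypothesis on $p$ be dropped? The answer is no, and for split groups we can say precisely what is needed. Let $t(\bG)$ be Grothendieck's torsion index of a split reductive group $\bG$, and let $e(\bG)$ be the order of the fundamental group of its derived group. A prime divides $t(\bG)$ if and only if it divides $e(\bG)$ or is listed in Definition~\ref{def:torsion}(i) for a component of type other than $A_n$ and $C_n$; see \cite{De,To}. Here $B_2$ counts as $C_2$, and $D_3$ as $A_3$.

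\begin{theorem}\label{th:sharp}
{\rm(a)} For a split reductive group $\bG$ over $\F_p$, the following are equivalent.
\begin{enumerate}
\item $p$ does not divide $t(\bG)$.
\item There is a finite \'etale subgroup $\bS\subset\bG$ such that $H^1(R,\bS)\to H^1(R,\bG)$ is surjective for every semi-local $\F_p$-algebra $R$.
\item $H^1(R,\bG)\to H^1(K,\bG)$ is injective for every radicially regular semi-local domain $R\supset\F_p$ with fraction field $K$.
\item Generically trivial $\bG$-bundles are trivial over every radicially regular normal Noetherian local domain containing $\F_p$.
\end{enumerate}

{\rm(b)} Let $\Delta$ be a connected Dynkin diagram. Let $p$ be a prime that is listed for $\Delta$ in Definition~\ref{def:torsion}{\rm(i)} or divides $|\Aut\Delta|$. Then there are a radicially regular normal Noetherian local domain $R\supset\F_p$, a semi-simple $R$-group scheme $\bG$ with diagram $\Delta$, and a non-trivial, generically trivial $\bG$-bundle over $R$.
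\end{theorem}

\begin{remark*}
For non-split groups we prove optimality for each diagram, not for each individual group. In mixed characteristic we treat only subintegral extensions, and we prove nothing new about ramified regular rings.
\end{remark*}

\subsection{Organization of the paper}
Section~\ref{sect:reduce} derives Theorem~\ref{th:main} from Theorem~\ref{th:descent}. The two parts of Theorem~\ref{th:descent} are proved, independently of each other, in Sections~\ref{sect:sub} and~\ref{sect:frob}. Section~\ref{sect:sharp} contains the proof of Theorem~\ref{th:sharp}, and Section~\ref{sect:app} an application. The Appendix contains a computation with root lattices.

We use throughout that a reductive group scheme over a semi-local ring has a maximal torus; see \cite[Exp.~XIV, Cor.~3.20]{SGA3} and \cite{GN}.

\section{Reducing Theorem~\ref{th:main} to Theorem~\ref{th:descent}}\label{sect:reduce}

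If $R$ is as in Theorem~\ref{th:main}(a), put $R^\sharp=R'$. If $R$ is radicially regular, put $R^\sharp=R_\perf$. In both cases $R^\sharp$ is a normal domain and $\spec R^\sharp\to\spec R$ is a universal homeomorphism.

\begin{proposition}\label{pr:regular}
Every reductive $R$-group scheme $\bG$ is isotrivial, and every generically trivial $\bG$-bundle over $R$ becomes trivial over $R^\sharp$.
\end{proposition}
\begin{proof}
The ring $R^\sharp$ is an increasing union of regular semi-local domains $A_n$ for which the conjecture holds by \cite{FP,Pa} or \cite[Thm.~1.2]{Li}. Indeed, take $A_n=R'$ in the first case and $A_n=A^{1/p^n}$ in the second. For large $n$, the group scheme and the bundle over $R^\sharp$ descend to $A_n$, and the generic section descends to the fraction field of $A_n$. So the bundle is trivial over $A_n$, and hence over $R^\sharp$.

Tori over the normal Noetherian domain $A_n$ are isotrivial \cite[Exp.~X, Thm.~5.16]{SGA3}. Thus the \'etale sheaf of characters of $\Rad\bG$ becomes constant on a finite \'etale cover of $R^\sharp$. A universal homeomorphism identifies \'etale sheaves and finite \'etale covers, so the same is true over $R$.
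\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{pr:regular}, the bundle is trivial over $R^\sharp$ and $\bG$ is isotrivial. Now apply Theorem~\ref{th:descent}.
\end{proof}

The hypotheses of Theorem~\ref{th:descent} are stable under passing to inner forms. As in the proof of the Corollary, it therefore suffices to show that the two maps in that theorem have trivial kernels.

\section{Proof of Theorem~\ref{th:descent}(a)}\label{sect:sub}

\subsection{Reduction to a lifting property}

\begin{proposition}\label{pr:lift}
Let $B$ be a connected semi-local ring and $\bG$ an isotrivial reductive $B$-group scheme. Let $I\subset J$ be ideals of $B$ with $J^2\subset I$. Then every element of the kernel of $\bG(B/I)\to\bG(B/J)$ lifts to $\bG(B)$.
\end{proposition}

\begin{proof}[Deduction of Theorem~\ref{th:descent}{\rm(a)}]
Let $\cE$ be a $\bG$-bundle over $R$, and let $\sigma\in\cE(R')$. By \cite[Lemma~2.6]{Sw}, $R'$ is the filtered union of subrings obtained from $R$ by finitely many steps $C\subset C[b]$ with $b^2,b^3\in C$. All these rings are connected and semi-local, and $\cE$ is finitely presented. So we may assume that $R'=R+Rb$ with $b^2,b^3\in R$.

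Put $I=b^2R'$ and $J=bR'$. Then $I\subset R$, and $R/I\to R'/J$ is surjective with square-zero kernel. Since $\cE$ is smooth, $\sigma\bmod J$ lifts to some $\rho\in\cE(R/I)$. Over $R'/I$ we have $\rho=\sigma g$, with $g$ in the kernel of $\bG(R'/I)\to\bG(R'/J)$. By Proposition~\ref{pr:lift}, $g$ lifts to $\tilde g\in\bG(R')$.

The point $\sigma\tilde g\in\cE(R')$ reduces modulo $I$ to a point defined over $R/I$. The ring $R$ is the preimage of $R/I$ in $R'$, and $\cE$ is affine. Hence $\sigma\tilde g\in\cE(R)$.
\end{proof}

\subsection{A finite \'etale subscheme of the affine line}
Let $B$ and $\bG$ be as in Proposition~\ref{pr:lift}. Fix a maximal torus $\bT\subset\bG$.

\begin{lemma}\label{lm:Y}
There is a monic $f\in B[t]$ of positive degree, with $f(0)\in B^\times$, such that $B_1=B[t]/(f)$ is \'etale over $B$ and splits $\bT$.
\end{lemma}
\begin{proof}
Let $B_0$ be a finite \'etale $B$-algebra of rank $n>0$ that splits $\bT$. Take $N$ large. By the Chinese remainder theorem, there is a monic $\varphi\in B[x]$ of degree $N$ that is separable modulo every maximal ideal and irreducible modulo those with finite residue field. Put $B_1=B_0[x]/(\varphi)$.

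Let $\kappa$ be the residue field of a maximal ideal of $B$. We claim that $\spec(B_1\otimes_B\kappa)$ embeds into $\A^1_\kappa-\{0\}$. For infinite $\kappa$ this follows from the primitive element theorem. For finite $\kappa$ the scheme has at most $n$ points, each of degree at least $N$. If $N$ is large, $\A^1_\kappa-\{0\}$ has at least $n$ closed points of each such degree, and the claim follows.

So there is a unit $y\in B_1$ that generates all the algebras $B_1\otimes_B\kappa$. By Nakayama's lemma, $1,y,\dots,y^{nN-1}$ is a basis of $B_1$. Let $f$ be the characteristic polynomial of $y$.
\end{proof}

Let $y\in B_1^\times$ be the class of $t$, and put $Y=\spec B_1\subset\P^1_B$. Then $Y$ misses the sections $0$ and $\infty$. Since $Y$ is \'etale, $t\mapsto y+\tau$ identifies the $f$-adic completion of $B[t]$ with $B_1[[\tau]]$.

By a \emph{factorization} of $u\in\bG(B_1(\!(\tau)\!))$ we mean an equality
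\[
u=g_-g_+,\qquad g_-\in\bG(\P^1_B-Y),\quad g_-(\infty)=1,\quad g_+\in\bG(B_1[[\tau]]).
\]
There is at most one factorization. Indeed, the ratio of two choices of $g_-$ extends across $Y$. It therefore lies in $\bG(\P^1_B)=\bG(B)$, and it equals $1$ at $\infty$. The same holds over every quotient of $B$.

\begin{lemma}\label{lm:factor}
If the image of $u$ in $\bG((B_1/\fm B_1)(\!(\tau)\!))$ is $1$ for every maximal ideal $\fm\subset B$, then $u$ has a factorization.
\end{lemma}
\begin{proof}
Glue the trivial bundles on $\P^1_B-Y$ and on $\spec B_1[[\tau]]$ by means of $u$; this is possible by Beauville--Laszlo gluing \cite[Lemma~2.2.11(b)]{BC}. The resulting bundle on $\P^1_B$ is trivial on each closed fibre and along $\infty$.

By \cite[Prop.~3.1]{CF}, a bundle under a reductive group on the projective line over a semi-local ring is pulled back from the base as soon as this holds on the closed fibres. So our bundle has a global section. We may choose it to agree at $\infty$ with the given section over $\P^1_B-Y$. Comparing it with the two given sections yields $g_-$ and $g_+$.
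\end{proof}

\subsection{Proof of Proposition~\ref{pr:lift}}
Let $\fg=\Lie\bG$. For a square-zero ideal $\mathfrak a$ of a $B$-algebra $C$, write $\exp$ for the canonical isomorphism from $\fg\otimes_B\mathfrak a$ onto the kernel of $\bG(C)\to\bG(C/\mathfrak a)$. We must lift the elements of $\exp(\fg\otimes_BJ/I)$.

The liftable elements form a subgroup, and the trace $\Tr\colon B_1\to B$ is surjective. Over the semi-local ring $B_1$ the group $\bG$ is split, so
\[
\fg\otimes_BB_1=(\Lie\bT\otimes_BB_1)\oplus\bigoplus_\alpha B_1X_\alpha,
\]
where $X_\alpha$ is the derivative of a root homomorphism $x_\alpha$. It thus suffices to lift $\exp(\Tr\xi)$ in the following two cases.

\emph{Case 1: $\xi\in\Lie\bT\otimes_BJB_1/IB_1$.} Units lift along surjections of semi-local rings, so $\exp(\xi)$ lifts to $\bT(B_1)$. The norm of such a lift lies in $\bT(B)$ and lifts $\exp(\Tr\xi)$.

\emph{Case 2: $\xi$ is the class of $cX_\alpha$, with $c\in JB_1$.} Choose $\varepsilon\in I$ congruent to $1$ modulo every maximal ideal of $B$ that does not contain $I$. Replacing $c$ by $(1-\varepsilon)c$ does not change $\xi$. The remaining maximal ideals contain $J$, so now $c\in\fm B_1$ for all maximal $\fm$. By Lemma~\ref{lm:factor}, there is a factorization
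\[
x_\alpha(-yc/\tau)=g_-g_+ .
\]
Modulo $I$, the left-hand side is $\exp(-y\xi/\tau)$. Consider
\[
\eta=\Tr_{B_1/B}\Bigl(\frac{-y\,\xi}{t-y}\Bigr).
\]
This is a section of $\fg\otimes_BJ/I$ over $\P^1_B-Y$ that vanishes at $\infty$. Its polar part along $Y$ is $-y\xi/\tau$. Indeed, the diagonal factor of $B_1\otimes_BB_1$ contributes this term, and $y\otimes1-1\otimes y$ is a unit on the complementary factor.

By uniqueness of factorizations over $B/I$, we get $g_-\equiv\exp(\eta)\pmod I$. Since $\eta(0)=\Tr\xi$, the element $g_-(0)\in\bG(B)$ is the required lift. This proves Proposition~\ref{pr:lift}, and with it Theorem~\ref{th:descent}(a).\qed

\section{Proof of Theorem~\ref{th:descent}(b)}\label{sect:frob}

\subsection{An outline of the proof}
We say that a smooth affine $\F_p$-group $\bH$ has \emph{property $(*)$} if the following holds.

\begin{itemize}
\item[$(*)$] \emph{There is a finite \'etale subgroup $\bS\subset\bH$ such that every $\bH$-bundle over every semi-local $\F_p$-algebra reduces to $\bS$.}
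\end{itemize}

This property is stable under direct products. It is useful because of the following lemma.

\begin{lemma}\label{lm:frob}
If $\bH$ has property $(*)$, there is $n_0\geq1$ such that $(F^{n})^*\cP\cong\cP$ for every multiple $n$ of $n_0$ and every $\bH$-bundle $\cP$ over a semi-local $\F_p$-algebra.
\end{lemma}
\begin{proof}
The Frobenius endomorphism of $\bS$ is an automorphism of some finite order $n_0$. Let $\cS$ be a reduction of $\cP$ to $\bS$. Since $\cS$ is \'etale, the relative Frobenius $\cS\to(F^n)^*\cS$ is an isomorphism. It is equivariant with respect to the $n$-th power of the Frobenius of $\bS$, which is the identity when $n_0$ divides $n$. So it is an isomorphism of $\bS$-bundles.
\end{proof}

We first give a criterion for $(*)$ in terms of the cocharacter lattice. Then we encode a non-constant group $\bG$ together with a $\bG$-bundle as a single bundle under a constant group $\bH$, and apply Lemma~\ref{lm:frob} to $\bH$.

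\subsection{Reduction to a finite \'etale subgroup}
A lattice with an action of a finite group is called \emph{$p$-invertible} if multiplication by some positive integer prime to $p$ factors equivariantly through a permutation lattice.

\begin{proposition}\label{pr:finite}
Let $\bH=\bH^\circ\rtimes\Gamma$, where $\bH^\circ$ is a split reductive $\F_p$-group and $\Gamma$ is a finite constant group normalizing a split maximal torus $\bT$. Let $W$ be the Weyl group. If $X_*(\bT)$ is a $p$-invertible $W\rtimes\Gamma$-lattice, then $\bH$ has property $(*)$.
\end{proposition}
\begin{proof}
Let $\bN$ be the normalizer of $\bT$ in $\bH$. Then $\bN/\bT=W\rtimes\Gamma$, and $\bN(\F_p)$ maps onto this group with kernel $\bT(\F_p)=\bT[p-1]$. For a multiple $d$ of $p-1$ that is prime to $p$, put
\[
\bS_d=\bT[d]\cdot\bN(\F_p)\subset\bN .
\]
This is a finite \'etale subgroup, with $\bS_d\cap\bT=\bT[d]$ and $\bT\cdot\bS_d=\bN$. Choose $m$ prime to $p$ such that multiplication by $m$ on $X_*(\bT)$ factors through a permutation lattice. We show that $\bS=\bS_{m(p-1)}$ has the required property.

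Let $\cP$ be an $\bH$-bundle over a semi-local $\F_p$-algebra $R$. Then $\cP/\bN$ is the scheme of maximal tori of the twist of $\bH^\circ$ by $\cP$. It has an $R$-point, so $\cP$ reduces to an $\bN$-bundle $\cP_1$. Let $\bT'$ be the twist of $\bT$ by $\cP_1$. It acts on $\cP_1$ by automorphisms. Since $\bN/\bS_d=\bT/\bT[d]$, this action makes $\cP_1/\bS_d$ a bundle under $\bT'/\bT'[d]$.

Identify $\bT'/\bT'[d]$ with $\bT'$ by the $d$-th power map. The projection $\cP_1/\bS_{p-1}\to\cP_1/\bS$ is then equivariant with respect to the $m$-th power map of $\bT'$. Hence
\[
[\cP_1/\bS]=m\,[\cP_1/\bS_{p-1}]\quad\text{in } H^1(R,\bT').
\]
By the choice of $m$, the $m$-th power map of $\bT'$ factors through the Weil restriction of $\mathbb G_m$ from a finite \'etale $R$-algebra $R_1$. The first cohomology of this torus is $\operatorname{Pic}R_1=0$. So $\cP_1/\bS$ has a section, and $\cP_1$ reduces to $\bS$.
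\end{proof}

One case that we need is not covered by this criterion.

\begin{lemma}\label{lm:G2}
The split group of type $G_2$ over $\F_3$ has property $(*)$.
\end{lemma}
\begin{proof}
Its bundles correspond to octonion algebras. Over a semi-local ring in which $2$ is invertible, the orthogonal complement of a composition subalgebra of rank $1$, $2$ or $4$ contains a vector whose norm is a unit. So every octonion algebra arises from three Cayley--Dickson doublings, with unit parameters $a,b,c$. It is the twist of the split algebra, which has parameters $1,1,1$, by the $\mu_2^3$-bundle of square roots of $a,b,c$. Take $\bS=\mu_2^3$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:descent}(b)}
Let $\cE$ be a $\bG$-bundle with $\cE(R_\perf)\neq\varnothing$. As $\cE$ is finitely presented, $(F^n)^*\cE$ has an $R$-point for all large $n$.

Suppose first that $p=3$. The components of type $G_2$ generate a normal semi-simple adjoint subgroup of $\bG$, which is therefore a direct factor. It is the Weil restriction of a group of type $G_2$ over a finite \'etale $R$-algebra $R_1$ \cite[Exp.~XXIV, Prop.~5.10]{SGA3}. We have $R_1\otimes_RR_\perf=(R_1)_\perf$. By Shapiro's lemma we may treat this factor separately, over the connected components of $R_1$. Thus, for any $p$, we are reduced to two cases:

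(1) $p\ne3$, or the diagram of $\bG$ has no component $G_2$;

(2) $p=3$ and $\bG$ is semi-simple with diagram $G_2$.

Let $\bG_0$ be the pinned split $\F_p$-group with the same root datum as $\bG$. The group $\Gamma$ acts on it by pinned automorphisms. Put $\bA=\bG_0^\ad\rtimes\Gamma$. Then $\bG$ is the twist of $\bG_0$ by an $\bA$-bundle $\cD$, and a point $\delta$ of $\cD$ gives an isomorphism $\delta\colon\bG_0\to\bG$. Put
\[
\bH=\bG_0\rtimes\bA,\qquad \cP=\cE\times_R\cD,\qquad (s,\delta)\cdot(g,a)=(s\,\delta(g),\delta a).
\]
Then $\cP$ is an $\bH$-bundle. Let $\bH$ act on the scheme $\bG_0$ by $(g,a)\cdot x=g\,a(x)$. The map $(s,\delta,x)\mapsto s\,\delta(x)$ gives an isomorphism of $R$-schemes
\begin{equation}\label{eq:twist}
\cP\times^{\bH}\bG_0\cong\cE .
\end{equation}

\emph{Claim. The group $\bH$ has property $(*)$.}

We have $\bH=\bH^\circ\rtimes\Gamma$ with $\bH^\circ=\bG_0\rtimes\bG_0^\ad$. If $\bT_0$ is the torus of the pinning, then $\bT_0\times\bT_0^\ad$ is a split maximal torus of $\bH^\circ$ normalized by $\Gamma$. The homomorphism
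\[
\bH^\circ\to\bG_0^\ad\times\bG_0^\ad,\qquad(g,a)\mapsto(\Ad(g)a,\,a),
\]
is surjective and $\Gamma$-equivariant. Its kernel is the centre of $\bG_0$. So $\bH^\circ$ is split reductive, its radical is $\Rad\bG_0$, and its based root system consists of two copies of that of $\bG_0$, compatibly with $\Gamma$.

In case (1), since $p$ is not a torsion prime of $\bG$, Lemma~\ref{lm:lattice} applies to $\bH^\circ$ and $\Gamma$. The claim then follows from Proposition~\ref{pr:finite}. In case (2) we have $\bH\cong\bG_0\times\bG_0$, and the claim follows from Lemma~\ref{lm:G2}.

By Lemma~\ref{lm:frob}, $(F^n)^*\cP\cong\cP$ for arbitrarily large $n$. The action of $\bH$ on $\bG_0$ is defined over $\F_p$, so \eqref{eq:twist} gives an isomorphism of $R$-schemes $(F^n)^*\cE\cong\cE$ for these $n$. Hence $\cE$ has an $R$-point. This completes the proofs of Theorems~\ref{th:descent} and~\ref{th:main}.\qed

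\section{Proof of Theorem~\ref{th:sharp}}\label{sect:sharp}

\subsection{Split groups: the implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$}
Assume (1), and put $e=e(\bG)$, which is prime to $p$. Define a standard Levi subgroup $\bL\subset\bG$ by deleting vertices of the Dynkin diagram as follows.
\begin{itemize}
\item In a component $A_{n-1}$, where $n=p^an'$ and $p\nmid n'$, delete the vertices $n',2n',\dots,n-n'$. This leaves $p^a$ copies of $A_{n'-1}$.
\item If $p=2$, delete all components $C_n$ with $n\geq2$.
\end{itemize}
Apart from direct factors of type $G_2$ when $p=3$, the group $\bL$ satisfies the hypotheses of Lemma~\ref{lm:lattice} with $\Gamma=1$. By Proposition~\ref{pr:finite} and Lemma~\ref{lm:G2}, $\bL$ has property $(*)$.

It remains to reduce a $\bG$-bundle $\cE$ over a connected semi-local $\F_p$-algebra $R$ to $\bL$. Since the base is affine, it suffices to reduce it to the standard parabolic subgroup $\bP$ with Levi factor $\bL$ \cite[Exp.~XXVI, Cor.~2.3]{SGA3}. The scheme $\cE/\bP$ is a product of twisted flag schemes, one for each modified component. We find an $R$-point on each.

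For such a component, let $\omega$ be the first fundamental weight. The corresponding flag variety of $\bG$ is $\P^{n-1}$ or $\P^{2n-1}$. The weight $e\omega$ is a character of the maximal torus of the derived group, so it extends to the maximal torus of $\bG$. Hence $\mathcal O(e)$ is $\bG$-linearizable on this projective space. The Brauer class $\beta$ of its twist by $\cE$ therefore satisfies $e\beta=0$.

In type $C_n$ we have $p=2$, so $e$ is odd. Also $2\beta=0$, whence $\beta=0$. The induced $\mathrm{PGSp}_{2n}$-bundle thus lifts to $\mathrm{GSp}_{2n}$. It is trivial, because symplectic spaces over $R$ have symplectic bases.

In type $A_{n-1}$, the induced $\mathrm{PGL}_n$-bundle is given by a $\beta$-twisted vector bundle $V$ of rank $n$. Twisted vector bundles are projective modules over an Azumaya algebra. Reducing modulo the Jacobson radical shows that, of any two of them, the one of smaller rank is a direct summand of the other. So their ranks are exactly the multiples of one integer $d$, and $d$ divides $n$.

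Choose $j\geq1$ with $jp^a\equiv1\pmod e$. Then $(\bigwedge^{p^a}V)^{\otimes j}$ is $\beta$-twisted. Its rank $\binom n{p^a}^j$ is prime to $p$. Hence $d$ divides $n'$, and $V$ is a direct sum of $p^a$ twisted bundles of rank $n'$. This gives the required flag and proves (2).

Assume (2). Let $R$ be radicially regular, and let $\cE_1,\cE_2$ be $\bG$-bundles that are isomorphic over $K$. By Proposition~\ref{pr:regular}, applied to $\Iso(\cE_1,\cE_2)$, they are isomorphic over $R_\perf$. So $(F^n)^*\cE_1\cong(F^n)^*\cE_2$ for all large $n$, and Lemma~\ref{lm:frob} gives $\cE_1\cong\cE_2$. This proves (3), and (3) clearly implies (4).

\subsection{Counterexamples from bundles over fields}

\begin{proposition}\label{pr:cone}
Let $k$ be a field of characteristic $p$, let $\bG$ be a reductive $k$-group, and let $\cE$ be a non-trivial $\bG$-bundle over $k$. Suppose that over $k_\perf$ the bundle $\cE$ is trivial and the variety $\bG$ is rational. Then there is a radicially regular normal Noetherian local $k$-algebra $R$ over which $\cE$ is generically trivial but not trivial.
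\end{proposition}
\begin{proof}
Put $M=k(\cE)$. There is a finite purely inseparable extension $k'/k$ such that the field $M'=M\otimes_kk'$ is purely transcendental over $k'$, say $M'=k'(y_1,\dots,y_n)$. Choose a power $q$ of $p$ with $k'^q\subset k$; then $M'^q\subset M$. Let $x_0$ be a new variable, and put
\[
x_i=x_0y_i,\qquad P=k'[x_0,\dots,x_n]\subset M'[x_0],\qquad C=P\cap M(x_0).
\]
The ring $C$ is normal and contains $P^q$. It lies between $k[x_0^q,\dots,x_n^q]$ and $P$, so it is a finitely generated $k$-algebra. Its fraction field is $M(x_0)$: if $z=a/b\in M(x_0)$ with $a,b\in P$, then both $b^q$ and $zb^q$ lie in $C$. Finally, $C=P\cap M[x_0]$ is a graded subring of $P$, and its part of degree zero is $k'\cap M=k$.

Let $R$ be the localization of $C$ at its irrelevant ideal. It has the same perfection as the local ring of $P$ at the origin, so it is radicially regular. Its fraction field contains $k(\cE)$, so $\cE$ is generically trivial over $R$. Its residue field is $k$, so $\cE$ is not trivial over $R$.
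\end{proof}

Call a field of characteristic $p$ \emph{$p$-special} if its absolute Galois group is a pro-$p$ group. The perfection of such a field has cohomological dimension at most $1$. By Steinberg's theorem \cite[Thm.~1.9]{St}, all bundles under reductive groups over this perfection are trivial, and all reductive groups over it are quasi-split. Recall also that split reductive groups and quasi-split simply connected semi-simple groups are rational varieties, as the big cell shows.

\subsection{The implication $(4)\Rightarrow(1)$}\label{sect:necessity}
Let $\bG$ be split, with $p\mid t(\bG)$. By Grothendieck's theorem (\cite{Gr}; see \cite[Thm.~1.1]{To}), there is a $\bG$-bundle over some field $k_0\supset\F_p$ all of whose finite splitting fields have degree divisible by $t(\bG)$. This bundle stays non-trivial over the fixed field $k$ of a Sylow pro-$p$ subgroup of $\operatorname{Gal}(k_0^{\mathrm{sep}}/k_0)$. The field $k$ is $p$-special, so Proposition~\ref{pr:cone} applies and (4) fails. This finishes part (a).

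\subsection{Proof of part (b)}
If $p$ is listed for $\Delta$ in Definition~\ref{def:torsion}(i), then $p$ divides the torsion index of the split adjoint group, and part (a) applies. Two cases remain. In each we verify the hypotheses of Proposition~\ref{pr:cone}.

\emph{The case $\Delta=A_{2m}$, $p=2$.} Let $k=\F_2(\!(a)\!)(\!(b)\!)$ and $L=k\otimes\F_4$. Let $\mathbb H$ be the hyperbolic hermitian plane over $L/k$. Consider the hermitian forms
\[
h_0=\langle ab\rangle\perp\mathbb H^{m},\qquad h=\langle1,a,b\rangle\perp\mathbb H^{m-1}.
\]
Both have determinant $ab$. So the isometries $h_0\to h$ of determinant $1$ form a bundle $\cE$ under the quasi-split simply connected group $\mathrm{SU}(h_0)$.

For the natural $\Z^2$-valued valuation of $k$, norms from $L^\times$ have values in $2\Z^2$, while the values of $1,a,b$ are distinct modulo $2\Z^2$. So $\langle1,a,b\rangle$ is anisotropic. The two forms then have different Witt indices, and $\cE$ is non-trivial.

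Over $k_\perf$ every scalar is a square, hence a norm. Diagonalizing shows that the two forms become isometric. The determinant of an isometry has norm $1$, and it can be corrected by an automorphism of $\langle ab\rangle$. So $\cE$ is trivial over $k_\perf$.

\emph{The case $\Delta=D_4$, $p=3$.} Let $\bH$ be the split group of type $F_4$ over $\F_3$. Let $\bT$ be a split maximal torus and $\bN$ its normalizer. The long root subgroups generate a simply connected group $\bD\supset\bT$ of type $D_4$, which is normalized by $\bN$. Let $\Pi$ be a Sylow $3$-subgroup of $\bN(\F_3)$. It maps isomorphically onto a Sylow $3$-subgroup of the Weyl group.

By Section~\ref{sect:necessity}, there is a non-trivial $\bH$-bundle over some $3$-special field $k$. It reduces to $\bN$. Since the Galois group of $k$ is pro-$3$, it reduces further to $\bT\rtimes\Pi$. Let $z$ be the resulting cocycle with values in $\Pi$. After twisting by $z$, our bundle comes from a class $\theta\in H^1(k,{}_z\bT)$.

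By Sylow's theorem, $\Pi$ lies in the unipotent radical of a Borel $\F_3$-subgroup of $\bH$. So $z$ is trivial in $H^1(k,\bH)$. It follows that $\theta$ has non-trivial image in $H^1(k,{}_z\bH)$, and hence in $H^1(k,{}_z\bD)$. As $k$ is $3$-special, Proposition~\ref{pr:cone} applies to ${}_z\bD$. Theorem~\ref{th:sharp} is proved.\qed

\begin{remark*}
Condition (iii) of Definition~\ref{def:torsion} cannot be omitted either. Let $k=\F_p(\!(a)\!)$, let $L/k$ be unramified of degree $p$, and let $k'=k(a^{1/p})$. The equation $N_{L/k}(x)=a$ defines a non-trivial bundle under the norm-one torus, and this bundle is trivial over $k'$. So it is generically trivial but not trivial over the radicially regular ring $k+t\,k'[t]_{(t)}$.
\end{remark*}

\section{An application}\label{sect:app}

Over our singular rings, semi-simple group schemes are determined by their generic fibres.

\begin{theorem}
Let $R$ and $\bG$ satisfy the hypotheses of Theorem~\ref{th:main}, with $\bG$ semi-simple. If $\bG'$ is a semi-simple $R$-group scheme with $\bG'_K\cong\bG_K$, then $\bG'\cong\bG$.
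\end{theorem}
\begin{proof}
The scheme $X=\Iso(\bG,\bG')/\bG^\ad$ is finite \'etale over $R$ \cite[Exp.~XXIV, \S1]{SGA3}. An isomorphism over $K$ gives a $K$-point of $X$. This point extends over the normal domain $R^\sharp$ of Section~\ref{sect:reduce}. Since $X(R^\sharp)=X(R)$, it extends to a point $x\in X(R)$.

The fibre of $\Iso(\bG,\bG')$ over $x$ is a generically trivial $\bG^\ad$-bundle. The groups $\bG^\ad$ and $\bG$ have the same torsion primes, so this bundle is trivial by Theorem~\ref{th:main}.
\end{proof}

For unramified regular rings this is in \cite{Li}. It now applies, for example, to groups of type $E_8$ over the local rings of any integral hypersurface $z^p=f(x_1,\dots,x_n)$ over a field of characteristic $p\geq7$.

\appendix
\section{Cocharacter lattices}

Let $\Omega$ be a finite group. An $\Omega$-lattice $\Lambda$ is $p$-invertible exactly when $\Lambda_{(p)}=\Lambda\otimes\Z_{(p)}$ is a direct summand of a permutation $\Z_{(p)}[\Omega]$-module. The property is stable under direct sums, direct summands, induction, and pull-back along group homomorphisms. It depends only on the image of $\Omega$ in $\Aut\Lambda$, as one sees by taking invariants under the kernel. It can be checked on any subgroup of index prime to $p$, because $\Lambda_{(p)}$ is then a direct summand of the module induced from its restriction.

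\begin{lemma}\label{lm:lattice}
Let $\bH^\circ$ be a split reductive group with split maximal torus $\bT$ and Weyl group $W$. Let a finite group $\Gamma$ act on its based root datum. Suppose that $p$ satisfies none of the conditions {\rm(i)--(iii)} of Definition~\ref{def:torsion}, and that there is no component $G_2$ if $p=3$. Then $X_*(\bT)$ is a $p$-invertible $W\rtimes\Gamma$-lattice.
\end{lemma}
\begin{proof}
Let $Q$ be the coroot lattice. The quotient of $X_*(\bT)$ by $X_*(\Rad\bH^\circ)\oplus Q$ embeds into the quotient of the coweight lattice by $Q$. Since (i) fails, the latter group has order prime to $p$. Thus
\[
X_*(\bT)_{(p)}=X_*(\Rad\bH^\circ)_{(p)}\oplus Q_{(p)} .
\]
The group $W$ acts trivially on the first summand, which is $p$-invertible because (iii) fails.

The lattice $Q$ is a direct sum of lattices induced from the stabilizers of irreducible components. Since (ii) fails, each stabilizer acts on its component through a group in which the Weyl group of that component has index prime to $p$. So we may assume that the root system is irreducible and that $\Gamma=1$.

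In type $A_{n-1}$ we have $p\nmid n$. Then the permutation module $\Z_{(p)}^n$ of $S_n$ equals $Q_{(p)}\oplus\Z_{(p)}$.

In types $B_n$, $C_n$ and $D_n$ the prime $p$ is odd. The subgroup $S_n\subset W$ has index a power of $2$, and it permutes a basis of $Q_{(p)}=\Z_{(p)}^n$.

In types $G_2$ and $F_4$ we have $p\geq5$, so $p\nmid|W|$.

In the remaining types we use a subsystem of full rank:
\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{subsystem}&\text{index of its lattice in }Q&\text{subgroup of }W&\text{its index}\\ \hline
E_6&A_5+A_1&2&S_6&72\\
E_7&A_7&2&S_8&72\\
E_8&A_8&3&S_9&1920
\end{array}
\]
In each row both indices are prime to $p$, and so is the degree $6$, $8$ or $9$ of the symmetric group. The group $S_6$ acts trivially on the summand $A_1$. So these cases follow from type $A$.
\end{proof}

\end{document}
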